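\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}

\title[Projective rigidity of Finsler surfaces]{An elementary proof of projective rigidity for Finsler surfaces of negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lang's theorem that the oriented unparametrized geodesics of a real-analytic Finsler metric on a closed surface of negative Euler characteristic determine it up to a constant factor and a closed 1-form. The proof rests on the triangle inequality and uses neither entropy nor invariant tori. It needs analyticity only within each tangent plane.
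\end{abstract}

\maketitle

\section{Introduction}

Finsler metrics whose geodesics agree as oriented, unparametrized curves are said to be \textit{projectively equivalent}. Multiplying a metric by a positive constant or adding a closed 1-form does not change these curves. Lang \cite{Lang} showed that for real-analytic metrics on a closed surface of negative Euler characteristic there are no other possibilities. We prove his theorem by elementary means and under a weaker hypothesis. Call a smooth Finsler metric \textit{fiberwise analytic} if its restriction to every punctured tangent plane is real-analytic. Every real-analytic metric has this property.

\begin{thm}\label{main}
Let $\mathcal S$ be a closed connected surface, orientable or not, with $\chi(\mathcal S)<0$. Fiberwise analytic Finsler metrics $\hat F,\check F$ on $\mathcal S$ are projectively equivalent exactly when there are a constant $\lambda>0$ and a closed 1-form $\beta$ with $\hat F=\lambda\check F+\beta$.
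\end{thm}

The proof in \cite{Lang} constructs an \textit{integral}, that is, a function of the unit tangent vector which is constant along each geodesic. The difficulty is to show that this integral is constant. For this, Lang proves that the geodesic flow has positive topological entropy and then invokes Paternain's theorem \cite{Paternain} on the entropy of integrable systems. For Riemannian metrics two other routes to the constancy of analytic integrals are known. Kozlov's \cite{Kozlov} uses Liouville tori and the finiteness of the set of critical values. Bialy's \cite{Bialy}, which covers fiberwise analytic integrals, combines Morse's structure theory of minimal geodesics with results on Lagrangian tori, some 3-manifold topology and the Morse--Sard theorem. None of these results is used here.

Our argument has two parts. For a metric $F$, in local coordinates $(x,\xi)$ on $T\mathcal S$, put
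$$\alpha=F_{\xi^i}\,dx^i,\qquad h=(F_{\xi^i\xi^j}).$$
The \textit{Hilbert form} $\alpha$ does not depend on the coordinates. Its coefficients are 0-homogeneous in $\xi$, so it is a 1-form on the 3-manifold of oriented directions $\Sigma=(T\mathcal S\setminus0)/\mathbb R_{>0}$. The first part supplies the integral.

\begin{enumerate}[(a)]
\item\label{A} Two Finsler metrics $\hat F,\check F$ on a surface are projectively equivalent if and only if $d\hat\alpha=I\,d\check\alpha$ for some function $I:\Sigma\to\mathbb R_{>0}$. In this case $I$ is an integral of both metrics, $\hat h=I\check h$, and $I=\tr\hat h/\tr\check h$.
\end{enumerate}

This is Lang's integral. The short derivation in section \ref{SectionForms} is not new either: it follows the method of invariant 2-forms of \cite{MT98,Tabachnikov}, see also \cite{Bucataru}. The second part replaces both entropy theorems and involves no differentiability of the integral.

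\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item\label{B} Let $I$ be a continuous integral of a Finsler metric on a closed connected surface $\mathcal S$ with $\chi(\mathcal S)<0$. Then there is a number $\lambda$ such that at every point of $\mathcal S$ infinitely many unit vectors $w$ satisfy $I(w)=\lambda$.
\end{enumerate}

It is proved in section \ref{SectionRays}. The plan of finding infinitely many rays from each point on one level of the integral is that of Bialy \cite{Bialy}, which is the closest earlier work; see \cite[Chapter III]{KozlovBook} for older variational arguments of Kozlov and Bolotin. Our tools are classical too, namely Busemann's co-rays \cite{Busemann} and the cutting of corners as in Morse \cite{Morse} (see \cite{Schroeder} for the Finsler setting). The simplification comes from two observations. A continuous integral has the same value on a ray and on a co-ray to it, and in a covering with free deck group it is evident that infinitely many of the resulting co-rays are distinct.

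Granting \ref{A} and \ref{B}, the theorem follows from the identity theorem in one variable.

\begin{proof}[Proof of Theorem \ref{main}]
If $\hat F=\lambda\check F+\beta$ with a constant $\lambda$ and a 1-form $\beta$, then
\begin{equation}\label{EqBeta}
d\hat\alpha-\lambda\,d\check\alpha=\pi^*d\beta,
\end{equation}
where $\pi:\Sigma\to\mathcal S$ is the projection. For $\lambda>0$ and closed $\beta$ the metrics are therefore projectively equivalent by \ref{A}.

Conversely, assume that they are projectively equivalent. Take $I$ from \ref{A} and $\lambda$ from \ref{B}. On the circle of directions at any point, $I=\tr\hat h/\tr\check h$ is real-analytic and takes the value $\lambda$ infinitely often. Hence $I\equiv\lambda$, and in particular $\lambda>0$. The fiber Hessian of $\beta:=\hat F-\lambda\check F$ now vanishes. Since punctured planes are connected, the derivatives $\beta_{\xi^i}$ depend on $x$ alone, so $\beta=\beta_{\xi^i}\xi^i$ is a smooth 1-form. By (\ref{EqBeta}) we have $\pi^*d\beta=0$, and $d\beta=0$ because $\pi$ is a surjective submersion.
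\end{proof}

The smooth counterexamples in \cite{Lang} show that analyticity cannot be dropped altogether. Requiring it only in the fibers lets the theorem include the Riemannian case.

\begin{example}
The norm of a smooth Riemannian metric is fiberwise analytic. For two such norms the 1-form $\beta=\hat F-\lambda\check F$ is even in $\xi$, hence zero. So projectively equivalent smooth Riemannian metrics on $\mathcal S$ are constant multiples of each other, which is a result of Matveev and Topalov \cite[Corollary 3]{MT00}.
\end{example}

\section{The Hilbert form and proof of \ref{A}}\label{SectionForms}

\begin{defn}
A \textit{Finsler metric} on a manifold $M$ is a positively 1-homogeneous function $F:TM\to\mathbb R_{\ge0}$ such that, away from the zero section, $F$ is smooth and $g_{ij}=\frac12(F^2)_{\xi^i\xi^j}$ is positive definite. Its \textit{geodesics} are the unit speed solutions $c$ of the Euler--Lagrange equations of length,
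$$\tfrac{d}{dt}F_{\xi^i}(c,\dot c)-F_{x^i}(c,\dot c)=0.$$
\end{defn}

These equations are invariant under orientation preserving reparametrization, and they can be read off from $d\alpha=dF_{\xi^i}\wedge dx^i$. Indeed, differentiating Euler's identity $F=\xi^iF_{\xi^i}$ gives $\xi^i\,dF_{\xi^i}=F_{x^i}\,dx^i$. So the lift $C=[\dot c]$ of a regular curve $c$ to $\Sigma$ satisfies
\begin{equation}\label{EqEL}
\iota_{\dot C}\,d\alpha=\big(\tfrac{d}{dt}F_{\xi^i}-F_{x^i}\big)\,dx^i .
\end{equation}

By homogeneity $h\xi=0$, while $g_{ij}=Fh_{ij}+F_{\xi^i}F_{\xi^j}$ shows that $h$ is positive on the line $\{\eta\mid F_{\xi^i}\eta^i=0\}$. Thus $\tr h>0$. Pulling $\alpha$ back to $T\mathcal S\setminus0$, we find
\begin{equation}\label{EqHess}
d\alpha(\partial_{\xi^j},\partial_{x^i})=h_{ij},
\end{equation}
so $d\alpha$ has no zeros.

\begin{proof}[Proof of \ref{A}]
If $d\hat\alpha=I\,d\check\alpha$ with $I>0$, then by (\ref{EqEL}) the Euler--Lagrange equations of the two metrics have the same solutions.

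Conversely, let the metrics be projectively equivalent. Let $X$ be the nowhere vanishing vector field on $\Sigma$ whose orbits are the lifted geodesics of $\check F$. By (\ref{EqEL}) it lies in the kernel of both $d\hat\alpha$ and $d\check\alpha$. Both are therefore area forms on the planes $T\Sigma/\mathbb RX$, and $d\hat\alpha=I\,d\check\alpha$ with a smooth function $I$. From (\ref{EqHess}) we get $\hat h=I\check h$, so $I=\tr\hat h/\tr\check h>0$. Lastly,
$$0=\iota_X\,d(d\hat\alpha)=\iota_X(dI\wedge d\check\alpha)=X(I)\,d\check\alpha ,$$
so $I$ is constant along geodesics.
\end{proof}

\section{Rays in a free covering and proof of \ref{B}}\label{SectionRays}

Let $M$ be a connected covering of a closed Finsler surface, with the lifted metric. We write $d(x,y)$ for the infimum of the lengths of curves from $x$ to $y$. This function is continuous and satisfies the triangle inequality, but it need not be symmetric. For a unit vector $v$ let $c_v:\mathbb R\to M$ be the geodesic with $\dot c_v(0)=v$. It depends continuously on $v$.

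\begin{defn}
A geodesic $c$ defined on $[0,\ell]$ or on $[0,\infty)$ is \textit{minimizing} if $d(c(0),c(t))=t$ for all $t$. In the second case it is called a \textit{ray}. A ray \textit{ends in} a set $H$ if $c(t)\in H$ for all large $t$.
\end{defn}

We use two textbook facts, see \cite[Chapter 6]{BCS}.
\begin{itemize}
\item (Hopf--Rinow) The balls $\{y\mid d(x,y)\le r\}$ are compact, and from any point of $M$ to any other there is a minimizing geodesic.
\item A piecewise smooth unit speed curve from $x$ to $y$ of length $d(x,y)$ is a geodesic. In particular it has no corner.
\end{itemize}

\begin{proof}[Proof of \ref{B}]
After lifting the metric and the integral to the orientation cover if necessary, we may assume that $\mathcal S$ is orientable, hence of genus at least two.

\smallskip
\textbf{Firstly,} we choose a covering and the number $\lambda$. Cut $\mathcal S$ along disjoint meridians $A,B$ of two of its handles. This gives a compact connected surface $P$ with boundary circles $A^\pm,B^\pm$. For each element $g$ of the free group $\Gamma=\langle a,b\rangle$ take a copy $P_g$ of $P$. Using the identifications of $\mathcal S$, glue $A^+\subset P_g$ to $A^-\subset P_{ga}$, and $B^+\subset P_g$ to $B^-\subset P_{gb}$. The result is a connected covering $M$ of $\mathcal S$, on which $\Gamma$ acts by left multiplication of the indices, with $M/\Gamma=\mathcal S$. The lifts of the metric and of $I$ to $M$ are $\Gamma$-invariant.

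Let $H$ be the union of those $P_g$ for which the reduced word $g$ begins with the letter $a$. It is attached to the rest of $M$ only along the circle $P_1\cap P_a$. Likewise $b^kH$ corresponds to the words beginning with $b^ka$ and is attached only to $P_{b^k}$. Thus $H$ is closed and non-compact, $\partial H$ is compact, and the sets $H,bH,b^2H,\dots$ are pairwise disjoint.

The compactness of $\partial H$ has the following consequence.
\begin{itemize}
\item[$(*)$] Let $c_n:[0,\ell_n]\to M$ be minimizing geodesics from a fixed point $x$ to points of $H$, with $\ell_n\to\infty$ and $\dot c_n(0)\to w$. Then $c_w|_{[0,\infty)}$ is a ray ending in $H$.
\end{itemize}
Indeed, take $R>\max_{y\in\partial H}d(x,y)$. Since $d(x,c_n(t))=t$, the arc $c_n([R,\ell_n])$ misses $\partial H$. Its last point lies in $H$, so the whole arc does. Letting $n\to\infty$ gives $d(x,c_w(t))=t$ for $t\ge0$ and $c_w(t)\in H$ for $t\ge R$.

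As $H$ is closed and non-compact, it contains points arbitrarily far from any given point. So $(*)$ and the compactness of the unit circle at that point yield a ray ending in $H$. Fix one such ray $\gamma$, and let $\lambda$ be the constant value of $I$ along it.

\smallskip
\textbf{Secondly,} we show that every point $x\in M$ is the origin of a ray which ends in $H$ and on which $I=\lambda$. Put $\ell_n=d(x,\gamma(n))$. The triangle inequality gives
$$\ell_{n+1}\le\ell_n+1\qquad\text{and}\qquad n\le d(\gamma(0),x)+\ell_n .$$
So the sequence $\ell_n-n$ is non-increasing and bounded below. It converges, and therefore
\begin{equation}\label{EqIncrement}
\ell_n\to\infty,\qquad \ell_{n+1}-\ell_n\to1 .
\end{equation}
For large $n$ choose a minimizing geodesic from $x$ to $\gamma(n)$. Call its initial velocity $w_n$ and its final velocity $u_n$, and put $v_n=\dot\gamma(n)$.

For unit vectors $u,v$ at a common point define
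$$D(u,v)=d\big(c_u(-1),c_v(1)\big).$$
This function is continuous and $\Gamma$-invariant. The curve $c_u|_{[-1,0]}$ followed by $c_v|_{[0,1]}$ has length $2$, and it has a corner unless $u=v$. Hence $D(u,v)\le2$, with equality only if $u=v$. Going from $x$ to $\gamma(n+1)=c_{v_n}(1)$ by way of $c_{u_n}(-1)$, we obtain
$$\ell_{n+1}\le(\ell_n-1)+D(u_n,v_n).$$
By (\ref{EqIncrement}) this forces $D(u_n,v_n)\to2$.

Since $M/\Gamma$ is compact, there are $g_n\in\Gamma$ such that, along a subsequence, $(g_nu_n,g_nv_n)\to(u,v)$ and $w_n\to w$. Then $D(u,v)=2$, so $u=v$. As $I$ is a continuous $\Gamma$-invariant integral,
$$I(w)=\lim I(w_n)=\lim I(u_n)=I(u)=I(v)=\lim I(v_n)=\lambda .$$
Moreover $\gamma(n)\in H$ for large $n$, so by $(*)$ the vector $w$ defines a ray ending in $H$.

\smallskip
\textbf{Finally,} let $x\in M$ and $k\ge0$. Apply the second step at the point $b^{-k}x$ and move the resulting ray by $b^k$. We get a ray from $x$ which ends in $b^kH$ and on which $I=\lambda$. The sets $b^kH$ are pairwise disjoint, so these rays have pairwise different initial velocities. Their projections to $\mathcal S$ are the required unit vectors at the image of $x$.
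\end{proof}

\end{document}
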